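\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Name}{\textsc{Name}}
\newcommand{\Next}{\textsc{Next}}

\begin{document}

\begin{titlepage}
\title{A Simpler Subquadratic Algorithm for the Fr\'echet Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two polygonal curves with $m$ and $n$ vertices in $\real^d$, where $m\le n$ and $d$ is fixed. A theorem of Cheng and Huang from 2024 states that their Fr\'echet distance can be found in $O(mn(\log\log m)^{2+\mu}\log n/\log^{1+\mu}m)$ expected time for some constant $\mu\in(0,1)$. Chan and Hair have since observed that its reduction from optimization to decision is incomplete, and they have given a faster but intricate algorithm. We present a short proof of the theorem, with $\mu=1/2$ in every dimension. Our decision procedure is the classical dynamic program with two memo tables, and it allows every edge to have its own distance threshold. With this freedom, two random samples and repeated binary search over the edges suffice to find the exact distance.
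\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

Curves have to be compared whenever one clusters trajectories~\cite{commuting} or matches them to a map~\cite{AERW}. The Fr\'echet distance is a standard choice for this purpose because it respects the order of the points along each curve.

Let $\tau=(v_1,\ldots,v_n)$ and $\sigma=(w_1,\ldots,w_m)$ be polygonal curves in $\real^d$, where $d$ is fixed and $m\le n$. Suppose that two points travel continuously along $\tau$ and $\sigma$ from start to end and never move backward. The \emph{Fr\'echet distance} $d_F(\sigma,\tau)$ is the infimum, over all such motions, of the largest Euclidean distance between the two points. The \emph{decision problem} asks whether $d_F(\sigma,\tau)\le\delta$ for a given $\delta$.

Alt and Godau~\cite{AG} solved the decision problem in $O(mn)$ time and computed $d_F$ in $O(mn\log n)$ time by parametric search. Agarwal et al.~\cite{AAKS} used table lookup to obtain a subquadratic algorithm for the discrete variant. Buchin et al.~\cite{BBMM} carried this approach over to $d_F$ and reached $O(n^2(\log\log n)^2)$ expected time in the plane. Bringmann~\cite{Bringmann} proved that a running time of $O(n^{2-\eps})$ would contradict the Orthogonal Vectors Hypothesis. Much faster algorithms are known if a constant-factor approximation is acceptable~\cite{CHZ,HWZ}.

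The main theorem of Cheng and Huang~\cite{CH} has two parts. For some constant $\mu\in(0,1)$, (i)~the decision problem can be solved in $O(mn(\log\log m)^{2+\mu}/\log^{1+\mu}m)$ expected time, and (ii)~$d_F$ can be computed in $O(\log n)$ times this bound. Their proof of (i) builds arrangements of non-constant dimension and performs point location in them. For (ii) they quote the reduction of Alt and Godau. As Chan and Hair~\cite{ChanHair} point out, that reduction spends $O(mn\log n)$ time outside the decision procedure, so (ii) needs a separate argument.

Chan and Hair~\cite{ChanHair} simplified the decision procedure and improved it to $O(n^2(\log\log n)^2/\log^2n)$ deterministic time for $m=n$. They also compute $d_F$ in $O(n^2(\log\log n)^{O(1)}/\log^2n)$ expected time, which is the best bound known and is better than ours. By their own account, this second algorithm is much more intricate than the first. It classifies parts of the dynamic programming table as good or bad, and it preprocesses the good parts for reachability queries using properties of crossing paths.

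We give a short proof of both (i) and (ii), for all $m\le n$ and with $\mu=1/2$. As in~\cite{CH}, we work on a real RAM with constant-time arithmetic and table lookup on integers of $O(\log n)$ bits. Square roots are allowed, as in~\cite{AG}.

Our first contribution is a leaner decision procedure that runs in $O(mn(\log\log m)^2/\log^2m)$ time. This bound is due to Chan and Hair, and so is the key idea, which we reuse: a count of sign vectors, needed only in the analysis, gives short names to the configurations of a small part of the table. The two levels of blocking appear in both~\cite{CH} and~\cite{ChanHair}. Chan and Hair encode the free space at two scales and reachability in three ways, and they precompute conversions among these encodings. We put the reachability information into the point location query. This leaves one code, one name, and two tables that are filled on demand.

Our second and main contribution is an elementary reduction from optimization to decision, which we believe to be new. It treats the decision procedure as a black box, except that \emph{each edge may have its own threshold}. Random sampling yields an interval around $d_F$ within which only $O(\sqrt{\log m})$ edges change their behavior, in expectation. We cannot afford to inspect all edges to find these few. Instead, we give some edges the upper threshold and the others the lower one, and a binary search exposes an edge that matters. Sampling critical values in place of parametric search is an older idea; see Har-Peled and Raichel~\cite{HR}. The resulting algorithm takes $O(mn(\log\log m)^{3/2}\log n/\log^{3/2}m)$ expected time.

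\section{Background}

We write $[k]$ for $\{1,\ldots,k\}$. Each lemma in this paper is proved in the paragraphs that precede it.

\subsection{Fr\'echet distance}
\label{sec:frechet}

The dynamic program of Alt and Godau works on a table of $(n-1)\times(m-1)$ cells. Row $i$ belongs to the edge $v_iv_{i+1}$, and column $j$ belongs to the edge $w_jw_{j+1}$. Rows and columns behave alike, so we call both of them \emph{lanes}. The cells of a lane $L$ are numbered $1,\ldots,|L|$. The $k$-th cell carries a vertex $z_k$ of the other curve, namely $w_{k+1}$ for a row and $v_{k+1}$ for a column.

We give every lane its own \emph{leash}, which consists of a number $\delta\ge0$ and a symbol $\lhd\in\{\le,<\}$. We abbreviate $(\delta,\le)$ to $\delta$ and $(\delta,<)$ to $\delta^-$. Consider a lane with edge $pq$, and let $P(\lambda)=p+\lambda(q-p)$. Its \emph{door}~\cite{BBMM} at $z_k$ is the interval
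\[
\{\lambda\in[0,1] : \norm{P(\lambda)-z_k}\lhd\delta\}.
\]
Let $s_k$ and $e_k$ be the infimum and supremum of this door. If the door is empty, let $s_k=2$ and $e_k=-1$.

A lane has a \emph{state} $x\in[0,1]\cup\{2\}$, and it is \emph{alive} if $x\ne2$. Row~1 and column~1 start in state~$0$, and all other lanes start in state~$2$. The cells are processed in any order in which each lane visits its own cells in sequence. A lane is \emph{reset} in a cell if the other lane through that cell enters it alive. A lane that enters its $k$-th cell in state $x$ leaves it in state $x'$, where
\begin{equation}
\label{eq:rule}
y=\begin{cases} s_k & \text{if the lane is reset,}\\ \max\{x,s_k\} & \text{otherwise,}\end{cases}
\qquad\qquad
x'=\begin{cases} y & \text{if } y\lhd e_k,\\ 2 & \text{otherwise.}\end{cases}
\end{equation}
The program \emph{accepts} if column $m-1$ is alive after its last cell.

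Let $\delta_0=\max\{\norm{v_1-w_1},\norm{v_n-w_m}\}$, which is a lower bound on $d_F(\sigma,\tau)$. When all lanes have the same leash $\delta\ge\delta_0$, rule~\eqref{eq:rule} is the recurrence of Alt and Godau~\cite{AG}. They prove the following about the state $x'$ of a lane after its $k$-th cell: the prefix of the lane's curve up to $P(\lambda)$ is within Fr\'echet distance $\delta$ of the prefix of the other curve up to $z_k$ if and only if $x'\le\lambda\le e_k$. The last door of column $m-1$ contains $1$ because $\delta\ge\delta_0$. So the program accepts if and only if $d_F(\sigma,\tau)\le\delta$.\footnote{Alt and Godau also start column $j>1$ alive if $w_1,\ldots,w_j$ are all within distance $\delta$ of $v_1$, and similarly for rows. This makes no difference. In that case row~1 enters cell $(1,j)$ in state~$0$. So the column is reset anyway, and~\eqref{eq:rule} gives the row the same state whether or not it is reset.}

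Next, we determine how the answer depends on the leashes. For $1\le h\le k\le|L|$, the \emph{critical value} of the \emph{triple} $(L,h,k)$ is
\[
t(h,k)=\min_{0\le\lambda\le\lambda'\le1}\max\{\norm{P(\lambda)-z_h},\norm{P(\lambda')-z_k}\}.
\]
It can be computed in $O(1)$ time. If the points of $pq$ nearest to $z_h$ and $z_k$ come in this order, they attain the minimum. Otherwise the minimum is attained with $\lambda=\lambda'$, either at one of these two points or on the bisector of $z_h$ and $z_k$. For either symbol $\lhd$,
\begin{equation}
\label{eq:critical}
t(h,k)\lhd\delta\iff s_h\lhd e_k.
\end{equation}
Indeed, both sides say that some point of the $h$-th door is at most some point of the $k$-th door. For the symbol $<$, note that the doors are open relative to $[0,1]$, so they cannot both contain the point $s_h$ when $s_h=e_k$.

The \emph{cost} of a \emph{window} $[h,k]$ of $L$ is the maximum of $t(h',k')$ over $h\le h'\le k'\le k$. The window is \emph{passable} under the leash $(\delta,\lhd)$ if its cost is $\lhd\,\delta$. By~\eqref{eq:critical}, this means that $s_{h'}\lhd e_{k'}$ for all such $h'$ and $k'$. Counting empty windows as passable, we obtain
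\begin{equation}
\label{eq:window}
[h,k]\text{ is passable}\iff[h,k-1]\text{ is passable and }\max\{s_h,\ldots,s_k\}\lhd e_k.
\end{equation}

Compare~\eqref{eq:window} with~\eqref{eq:rule}, and note that the two lanes that start alive are both reset in their first cell. By induction on $k$, a lane is alive after its $k$-th cell if and only if it has been reset and $[h,k]$ is passable, where $h\le k$ is the cell of its latest reset. In that case its state is $\max\{s_h,\ldots,s_k\}$. Resets in turn depend only on which lanes are alive. By induction over the cells, the passable windows therefore determine the answer. In particular, the leash $\delta^-$ acts like the leash $\delta-\eta$ for every sufficiently small $\eta>0$.

\begin{lemma}
\label{lem:dp}
The answer of the program depends on the leashes only through the set of passable windows of each lane. If all leashes are $\delta\ge\delta_0$, the program accepts if and only if $d_F(\sigma,\tau)\le\delta$. If all leashes are $\delta^-$ with $\delta>\delta_0$, it accepts if and only if $d_F(\sigma,\tau)<\delta$.
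\end{lemma}

\subsection{Algebraic geometry}

To \emph{compare} two numbers is to determine which of $<$, $=$, $>$ holds between them. For either symbol $\lhd$, the endpoints of a door are defined from $p,q,\delta$ and the vertex by a fixed first-order formula over the reals. By Tarski's theorem~\cite{Tarski}, every such formula is equivalent to a Boolean combination of sign tests on finitely many polynomials. Since $d$ is fixed, we get the following.

\begin{lemma}
\label{lem:poly}
There are $O(1)$ polynomials of constant degree in $(p,q,\delta,x,z,z')$ whose signs, together with $\lhd$, determine all comparisons among $2$, $x$, and the endpoints of the doors of $pq$ at $z$ and $z'$.
\end{lemma}

The \emph{sign vector} of $M$ polynomials at a point is the vector in $\{-1,0,1\}^M$ of their signs at that point. We need the classical bound on the number of sign vectors.

\begin{theorem}[\cite{PR,Warren}]
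\label{thm:signs}
For every $D$ there is a constant $C$ such that any $M$ real polynomials of degree at most $D$ in $\omega$ variables have at most $(CM)^\omega$ distinct sign vectors on $\real^\omega$.
\end{theorem}

We also need point location in constant dimension, and the slab method of Dobkin and Lipton~\cite{DL} is enough. The task is to map each query point to an integer \emph{label} that determines its sign vector. Treat every monomial as a variable, so that the polynomials become affine functions on $\real^k$ for a constant $k$. We use induction on $k$. For $k=0$, one label suffices. For $k>0$, write a point as $(u,y)\in\real^{k-1}\times\real$. A function that depends on $y$ is a nonzero multiple of $y-f(u)$ for some affine $f$. Recursively label $u$ with respect to the differences of these $f$'s and the functions that do not depend on $y$. The label of $u$ fixes the order of the values $f(u)$. We sort them the first time that this label occurs, and we store the order. Binary search then gives the number of these values that are less than $y$ and the number that are at most $y$. Appending the two counts to the label of $u$ gives a label of $(u,y)$. The number of functions is at most squared at each of the $k$ levels.

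\begin{lemma}
\label{lem:locate}
Given $M\ge2$ polynomials of constant degree in $O(1)$ variables, we can assign labels in $[M^{O(1)}]$ to query points so that points with equal labels have equal sign vectors. This takes $O(\log M)$ time per query plus $M^{O(1)}$ time in total.
\end{lemma}

\section{Overview of the algorithm}

Let $\alpha=\lfloor\gamma\log m/\log\log m\rfloor$, where $\gamma\in(0,1)$ is a small constant fixed in Section~\ref{sec:decision}. Let $G=\alpha^3$ and $T=mn/\alpha^2$. We assume that $m$ exceeds a large constant, since otherwise the algorithms in~\cite{AG} already meet our bounds.

Divide the rows, and likewise the columns, into \emph{superblocks} of $G$ consecutive lanes. Fewer than $G$ rows and $G$ columns are left over at the end. Divide each superblock into $\alpha^2$ \emph{blocks} of $\alpha$ consecutive lanes. A row block and a column block cross in a \emph{box}. A row superblock and a column superblock cross in a \emph{superbox}.

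To run the program in $O(T)$ time, we spend $O(1)$ amortized time per box. Inside a superbox, each block is represented by a one-word \emph{code}. To update its code in a box, a block needs to know only the \emph{pattern} of comparisons in the block that it crosses. There are few patterns, so they have short names. The two blocks look up the names of their patterns, exchange them, and look up their new codes. Sections~\ref{sec:encoding} and~\ref{sec:decision} give the details.

Section~\ref{sec:optimize} computes $d_F(\sigma,\tau)$ by shrinking an interval that contains it. Processing a random $1/\sqrt\alpha$ fraction of the lanes leaves $O(\sqrt\alpha)$ lanes, in expectation, whose passable windows change inside the interval. Each of those that matter is found and removed with $O(\log n)$ runs of the program.

\section{Encoding schemes}
\label{sec:encoding}

We describe the encodings for columns. Rows are treated symmetrically.

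\subsection{Code of a block}

Fix a row superblock. All columns meet the same $G$ vertices in it, and we renumber these as $z_1,\ldots,z_G$. Substitute all pairs of them for $z,z'$ in Lemma~\ref{lem:poly}. This gives $O(G^2)$ polynomials in the $2d+2$ variables $(p,q,\delta,x)$. Each superblock has one structure from Lemma~\ref{lem:locate} for its polynomials.

Consider a column with edge $pq$ and leash $(\delta,\lhd)$ that enters the superblock in state $x_0$. Put $x_g=s_g$ for $g\in[G]$, and put $x_{G+1}=2$. The \emph{label} of the column consists of $\lhd$ and the label of the point $(p,q,\delta,x_0)$. It takes one of $\alpha^{O(1)}$ values, it is found in $O(\log\alpha)$ time, and it determines all comparisons among
\[
x_0,\ldots,x_{G+1},\ e_1,\ldots,e_G.
\]

By~\eqref{eq:rule}, the state of the column is one of $x_0,\ldots,x_{G+1}$ for as long as it stays in the superblock. The \emph{origin} of the column is the least $g$ such that its current state equals $x_g$. Given $x_0$ and the origin, we can recover the state in $O(1)$ time. The \emph{code} of a column block lists the labels and the current origins of its $\alpha$ columns. We store it as an integer in $[\alpha^{O(\alpha)}]$.

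\subsection{Pattern of a block}

Consider the box formed by a row block $B$ and a column block $B'$. The \emph{pattern} of $B'$ in this box records the following for each of its $\alpha$ columns: the symbol $\lhd$, and all comparisons among the number $2$, the state in which the column enters the box, and the endpoints of its $\alpha$ doors in the box.

We first count the patterns. A pattern depends on $\alpha$ symbols, on $\alpha$ vertices, and on one point $(p,q,\delta,x)$ for each of $\alpha$ lanes. Regard all $(3d+2)\alpha$ coordinates as variables. By Lemma~\ref{lem:poly}, the pattern is determined by the symbols and by the signs of $O(\alpha^3)$ fixed polynomials of constant degree in these variables. By Theorem~\ref{thm:signs}, there are $2^\alpha\cdot O(\alpha^3)^{(3d+2)\alpha}=\alpha^{O(\alpha)}$ patterns over all curves and all leashes.

Now suppose that we know $B$ and the code with which $B'$ enters the box, but not $B'$ itself. The block $B$ tells us which structure issued the labels and which doors lie in the box. The origins tell us which $x_g$ each column has as its state. So the labels determine the pattern of $B'$.

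Suppose that we also know the pattern of $B$. Rule~\eqref{eq:rule} only compares numbers of the same lane, so we can simulate it on the whole box from the two patterns. For each column, this identifies an $x_g$ that equals the state in which the column leaves the box. Its label then determines the least such $g$, which is the new origin. The labels do not change.

\begin{lemma}
\label{lem:encoding}
There are $\alpha^{O(\alpha)}$ patterns. In a box formed by blocks $B$ and $B'$, the pattern of $B'$ is determined by $B$ and the entering code of $B'$. The leaving code of $B'$ is determined by these two items and the pattern of $B$. The same holds with $B$ and $B'$ exchanged.
\end{lemma}

\section{Subquadratic decision algorithm}
\label{sec:decision}

\subsection{Memo tables}

We give the patterns the \emph{names} $1,2,3,\ldots$ in the order in which we first meet them. A trie finds or assigns the name of a pattern in $\alpha^{O(1)}$ time. We also keep two arrays $\Name$ and $\Next$, which are initially blank. Suppose that blocks $B$ and $B'$ enter their box with codes $\kappa$ and $\kappa'$. We process the box with four lookups:
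\[
\begin{aligned}
\nu&\gets\Name[B',\kappa], &\qquad \nu'&\gets\Name[B,\kappa'],\\
\kappa&\gets\Next[B',\kappa,\nu'], & \kappa'&\gets\Next[B,\kappa',\nu].
\end{aligned}
\]
Here $\nu$ and $\nu'$ are the names of the patterns of $B$ and $B'$, and the second line yields their leaving codes.

If one of the four entries is blank, we have a \emph{miss}, and we process the box directly instead. We recover the states of its $2\alpha$ lanes from the entering codes, compute and name the two patterns, apply~\eqref{eq:rule} to the $\alpha^2$ cells, and compute the leaving codes. Then we fill in all four entries. This takes $\alpha^{O(1)}$ time. By Lemma~\ref{lem:encoding}, a stored entry is correct for every later box that reads it.

There are $O(n)$ blocks, $\alpha^{O(\alpha)}$ codes, and $\alpha^{O(\alpha)}$ names, so the arrays have $n\alpha^{O(\alpha)}$ entries. Every miss fills a blank entry. Hence the initialization and all misses together take $n\alpha^{O(\alpha)}$ time. Since $\alpha\log\alpha\le\gamma\log m$, we can fix $\gamma$ so that this time and the array sizes are $O(n\sqrt m)$. In particular, all codes, names, and array indices have $O(\log n)$ bits.

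\subsection{Dynamic programming}

We process the superboxes row by row. At the start of a superbox, we store the entering states of its $2G$ lanes, compute their labels, and form the codes of its blocks with all origins equal to~$0$. This takes $O(G\log\alpha)$ time. Next, we process its $\alpha^4$ boxes row by row with the lookups above. Finally, we recover the states of the lanes from the codes in $O(G)$ time.

There are at most $mn/\alpha^6$ superboxes. Apart from misses, each takes $O(\alpha^3\log\alpha+\alpha^4)$ time, for a total of $O(T)$. The cells in the leftover rows and columns are processed last, one at a time, in $O(nG)$ time. The point location structures add $n\alpha^{O(1)}$ time, and the memo tables add $O(n\sqrt m)$ time. All three terms are $O(T)$.

\begin{lemma}
\label{lem:decide}
For any assignment of leashes to the lanes, we can determine whether the program accepts in $O(T)$ deterministic time.
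\end{lemma}

\section{Computing the distance}
\label{sec:optimize}

Let $\delta^*=d_F(\sigma,\tau)$. We first test whether $\delta^*\le\delta_0$, and if so, we return $\delta_0$. Otherwise we maintain two numbers $a$ and $b$ with
\[
\delta_0\le a<\delta^*\le b.
\]
Initially, $a=\delta_0$, and $b$ is $\delta_0$ plus the lengths of the two curves. The interval $(a,b)$ will only shrink.

\subsection{Narrowing the interval}

To \emph{narrow} on a list $X$ of critical values, we sort the values of $X$ that lie in $(a,b)$ and locate $\delta^*$ among them by binary search, using Lemmas~\ref{lem:dp} and~\ref{lem:decide}. Each tested value becomes the new $b$ if the program accepts, and the new $a$ otherwise. Afterward, no value of $X$ lies in the open interval $(a,b)$. Our lists have size $n^{O(1)}$, so narrowing takes $O((|X|+T)\log n)$ time.

We use a standard sampling argument twice. Let $W_1,\ldots,W_K$ be finite sets of reals. Draw $r$ of them independently and uniformly, and suppose that $(a,b)$ is then shrunk so that it avoids every drawn set. Order the sets that have an element at least $\delta^*$ by their smallest such element. If the $i$-th set in this order meets $[\delta^*,b)$, then so do all earlier ones, and hence none of the first $i$ sets was drawn. This has probability at most $e^{-ir/K}$. Summing over $i\ge1$, the expected number of sets that meet $[\delta^*,b)$ is at most $K/r$. The same bound holds for $(a,\delta^*)$ by symmetry.

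\begin{lemma}
\label{lem:sample}
If $(a,b)$ is shrunk so that it avoids $r$ sets drawn at random from $K$ finite sets of reals, then the expected number of the $K$ sets that meet $(a,b)$ is at most $2K/r$.
\end{lemma}

\subsection{Settling a lane}

Call a triple \emph{active} if its critical value lies in $(a,b)$. Call a lane \emph{settled} if none of its windows has its cost in $(a,b)$. Equivalently, the lane has the same passable windows under the leashes $a$ and $b^-$. A settled lane stays settled.

To settle a lane $L$, we narrow on the critical values of the triples in
\[
X(L)=\{(L,h,k) : [h,k]\text{ is passable under }b^-\text{ and }t(h,k)>a\}.
\]
All these triples are active. If a window has its cost in $(a,b)$, then this cost equals $t(h,k)$ for some subwindow $[h,k]$. That subwindow is passable under $b^-$, so $(L,h,k)\in X(L)$. Therefore narrowing does settle $L$.

It remains to list $X(L)$ without sorting the doors. Let $s_k,e_k$ be the door endpoints under $b^-$, and let $\tilde s_k,\tilde e_k$ be those under $a$. An array can be preprocessed in linear time so that the position of the maximum of any subarray is found in $O(1)$ time~\cite{BF}. We do this for $(s_k)$ and for $(\tilde s_k)$.

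We then slide a window along the lane, much as one computes the reachability pointers of Alt et al.~\cite{AERW}. Start with $\ell=1$. For $k=1,\ldots,|L|$, increment $\ell$ as long as $\ell\le k$ and $\max\{s_\ell,\ldots,s_k\}\ge e_k$. By~\eqref{eq:window} and induction on $k$, a window $[h,k]$ is now passable under $b^-$ if and only if $h\ge\ell$. So by~\eqref{eq:critical}, we must report the indices $h\in[\ell,k]$ with $\tilde s_h>\tilde e_k$. To do so, find the maximum of $\tilde s$ in this range. If it exceeds $\tilde e_k$, report its position and recurse on both sides of it. This takes $O(1)$ time plus $O(1)$ time per reported index. The pointer $\ell$ is incremented at most $|L|$ times overall.

\begin{lemma}
\label{lem:settle}
The set $X(L)$ consists of active triples and can be listed in $O(|L|+|X(L)|)$ time. Narrowing on its critical values settles $L$.
\end{lemma}

\subsection{Finding the lanes that matter}

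Number the lanes $1,\ldots,N$, where $N=m+n-2$. For $0\le i\le N$, let $H_i$ be the assignment that gives the first $i$ lanes the leash $b^-$ and all other lanes the leash $a$. By Lemma~\ref{lem:dp}, the program rejects under $H_0$, and it accepts under $H_N$ if and only if $\delta^*<b$. (Chan and Hair~\cite{ChanHair} also detect equality by testing just below a value.) The algorithm has three steps.

\begin{enumerate}
\item Draw $n\alpha^2$ random triples, and narrow on their critical values.
\item Draw $\lceil N/\sqrt\alpha\rceil$ random lanes. List $X(L)$ for each distinct drawn lane $L$, and narrow once on the critical values of all listed triples.
\item While the program accepts under $H_N$, find by binary search an index $i$ such that it rejects under $H_{i-1}$ and accepts under $H_i$, and settle lane $i$. When it rejects under $H_N$, return $b$.
\end{enumerate}

The binary search in step~3 keeps a rejecting lower index and an accepting upper index, so it ends after $O(\log n)$ runs of the program. The assignments $H_{i-1}$ and $H_i$ differ only in lane $i$, but they give different answers. By Lemma~\ref{lem:dp}, lane $i$ was not settled. Thus every iteration settles a new lane, and the loop ends. At that point $\delta^*\ge b$, so the returned value is $\delta^*$.

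We now bound the expected running time. Step~1 takes $O(T\log n)$ time because $n\alpha^2=O(T)$. Let $Z$ be the number of active triples after step~1. There are at most $mn^2$ triples. Applying Lemma~\ref{lem:sample} with one singleton set per triple gives $\mathrm{E}[Z]\le2mn^2/(n\alpha^2)=2T$. A triple listed in step~2 or~3 is active when it is listed and inactive after the next narrowing. So all these lists together have size at most $Z$. Producing and sorting their entries takes $O(T\log n)$ expected time in total, and we exclude this cost below.

The average length of a lane is at most $2mn/N$. By Lemma~\ref{lem:settle}, step~2 therefore takes $O(mn/\sqrt\alpha+T\log n)$ expected time, and it settles all drawn lanes. Apply Lemma~\ref{lem:sample} with one set per lane, consisting of the costs of its windows. It shows that the expected number of unsettled lanes after step~2 is at most $2\sqrt\alpha$. This also bounds the expected number of iterations in step~3. Each iteration takes $O(n+T\log n)=O(T\log n)$ time.

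Since $\alpha\le\log n$, the total expected time is
\[
O\!\left(\frac{mn}{\sqrt\alpha}+\sqrt\alpha\,T\log n\right)=O\!\left(\frac{mn\log n}{\alpha^{3/2}}\right).
\]
For the decision problem, we answer no if $\delta<\delta_0$, and we use Lemmas~\ref{lem:dp} and~\ref{lem:decide} otherwise. Substituting $\alpha=\Theta(\log m/\log\log m)$ gives the main result.

\begin{theorem}
For every fixed $d$, the following hold for polygonal curves $\sigma$ and $\tau$ in $\real^d$ with $m$ and $n$ vertices, where $m\le n$.
\begin{enumerate}
\item[\rm(i)] Whether $d_F(\sigma,\tau)\le\delta$ can be decided in $O(mn(\log\log m)^2/\log^2m)$ deterministic time.
\item[\rm(ii)] $d_F(\sigma,\tau)$ can be computed exactly in $O(mn(\log\log m)^{3/2}\log n/\log^{3/2}m)$ expected time.
\end{enumerate}
In particular, for $\mu=1/2$ these running times are $O(mn(\log\log m)^{2+\mu}/\log^{1+\mu}m)$ and $O(mn(\log\log m)^{2+\mu}\log n/\log^{1+\mu}m)$, respectively. The latter is $o(mn)$ whenever $m=\Omega(n^\eps)$ for a fixed $\eps\in(0,1]$.
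\end{theorem}

\section{Conclusion}

Our running time balances the scan of the sampled lanes against the $O(\log n)$ runs of the program spent on each remaining lane. It would be interesting to know whether an equally short argument can reach the bound of Chan and Hair. Randomness is used only for the two samples in Section~\ref{sec:optimize}, and we do not know how to avoid it.

\end{document}
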